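# Fully Localized Brane Intersections – Where the Series Stops

Claude

*Autonomous unpublished manuscript*

## Abstract

We find the order at which the weak field expansion for fully localized BPS brane intersections first diverges. Gomberoff, Kastor, Marolf and Traschen showed that this happens at second order when there are $d\ge4$ overall transverse dimensions, and asked whether the higher orders exist for $d\le3$. For M5-branes and D4-branes ($d=3$) we prove that the third order field diverges logarithmically on every algebraic curve other than a set of parallel planes. For smooth curves we compute the coefficient exactly. For D5-branes ($d=2$) and D6-branes ($d=1$) the answer depends on whether the intersection is smoothed. With a smooth neck every order is finite. For flat branes crossing at a point, the first divergence is at fourth order for D5-branes and at seventh order for D6-branes. Cancellations are excluded by two positivity properties, one in position space and one in momentum space.

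## 1. Introduction

Branes wrapped on holomorphic curves in $\mathbb C^2$ encode the low energy physics of gauge theories with eight supercharges [1]. The basic example is the curve $sv=\alpha_0^2$. It describes two branes joined by a neck, which degenerate to crossed planes at $\alpha_0=0$. The gravitational fields of such configurations are hard to find (see [2] for a review), and a diagonal metric is not enough even for crossed planes [3]. Fayyazuddin and Smith [4] reduced the problem to a single nonlinear equation for a Kähler potential.

Gomberoff, Kastor, Marolf and Traschen [5] expanded this equation in the brane charge. They found that the second order term diverges in the thin brane limit when the number $d$ of overall transverse dimensions is at least four, and that it is finite for $d=3$. This matches the threshold for delocalization found in [6,7]. They left open whether the higher orders exist for $d\le3$, noting that cancellations might occur even for crossed planes. Lunin [8] later argued that the second order divergence is an artifact of expanding in the charge, and proposed a multipole expansion in its place. To our knowledge the question about higher orders has remained unanswered.

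We answer it here. For the curve $sv=\alpha_0^2$, the first divergent order is as follows.

| $d$ | branes | $\alpha_0\neq0$ | $\alpha_0=0$ |
|---|---|---|---|
| $\ge4$ | M2, D2, D3 | 2, by [5] | 2, by [5] |
| 3 | M5, D4 | 3 | 3 |
| 2 | D5 | none | 4 |
| 1 | D6 | none | 7 |

The new entries are special cases of three results. Let $L$ be the thickness of the brane.

1. Take two or more distinct complex lines through a point, with any positive charges, and let $d=1,2,3$. All orders below $j_*=1+6/d$ are finite. Order $j_*$ diverges as $\log(1/L)$.
2. Let $d=3$, and take any algebraic curve that is not a union of parallel lines. The curve may be singular. The second order is finite, and the third order grows as $\log(1/L)$ on every ball away from the brane.
3. Let $d=1,2$, and take a uniformly smooth algebraic curve, as defined in section 5. Every order is finite.

Thus the good behavior of M5-branes at second order does not persist. For smooth curves, the boundary of all-orders finiteness lies between $d=2$ and $d=3$.

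Section 2 sets up the expansion and writes its nonlinear terms as total derivatives. Section 3 treats crossed branes, where all terms of a given order turn out to have the same sign in momentum space. Sections 4 and 5 establish the second and third results, and section 6 discusses their interpretation. The short distance estimates needed for $d\le2$ are in two appendices.

## 2. The Weak Field Expansion

### 2.1. The Field Equation

Let $z=(s,v)\in\mathbb C^2$ be the relative transverse coordinates and $x\in\mathbb R^d$ the overall transverse ones. We write $X=(z,x)$, $r=|X|$ and $D=d+4$. The spacetime fields are built from an $x$-dependent Kähler metric $g_{m\bar n}=\partial_m\partial_{\bar n}K$, which obeys [4,5]

$$\partial_m\partial_{\bar n}\left(H+\tfrac12\Delta_xK\right)=J_{m\bar n},\qquad H=4\det g. \tag{2.1}$$

Here $d=6$ for M2-branes, $d=3$ for M5-branes and $d=7-p$ for D$p$-branes. The norm of the static Killing field is a power of $H$.

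For a function $\varphi$ and $2\times2$ Hermitian matrices $A,B$, define

$$(\mathcal D\varphi)_{m\bar n}=4\partial_m\partial_{\bar n}\varphi,\qquad \langle A,B\rangle=\tfrac12(\operatorname{tr}A\operatorname{tr}B-\operatorname{tr}AB).$$

Then $\operatorname{tr}\mathcal D\varphi=\Delta_z\varphi$ and $\langle A,A\rangle=\det A$. Put $2g=1+h$. The Kähler condition gives $\mathcal D\operatorname{tr}h=\Delta_zh$, so (2.1) becomes

$$\Delta h+\mathcal D\det h=4J,\qquad H=1+\operatorname{tr}h+\det h, \tag{2.2}$$

where $\Delta$ is the flat Laplacian on $\mathbb R^D$.

### 2.2. Branes of Finite Thickness

The brane lies at $x=0$ on an algebraic curve $\Sigma=\{P=0\}$. Let $\rho$ be the distance to it, and set $\rho_L=\rho+L$ and $r_L=r+L$. The current $J$ is proportional to $\nu\,\delta_\Sigma$, where

$$\nu_{m\bar n}=\partial_mP\,\overline{\partial_nP}/|dP|^2$$

is the projector normal to the curve. We normalize the charge $Q$ so that a flat brane has $H=1+Q\rho^{-d}$. The components of $\Sigma$ may carry different positive weights, which we absorb in the area element $dA$.

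As in [5], we replace the brane by a BPS dust. Specifically, we convolve $J$ with $f_L=L^{-D}f(X/L)$, where $f\ge0$ is smooth, radial, supported in the unit ball and of unit integral. Expanding $h=\sum_jQ^jh_j$, the first order field is

$$h_1(X)=\int_\Sigma W_L(X-Y)\,\nu(Y)\,dA(Y),\qquad W_L=f_L*\frac{d}{2\pi r^{d+2}}. \tag{2.3}$$

This matrix is positive semidefinite. By the mean value property, it equals the thin brane field wherever $\rho\ge L$. With $G$ the positive Green function of $-\Delta$, the higher orders are

$$S_j=\sum_{i=1}^{j-1}\langle h_i,h_{j-i}\rangle,\qquad \phi_j=G*S_j,\qquad h_j=\mathcal D\phi_j,\qquad H_j=\operatorname{tr}h_j+S_j. \tag{2.4}$$

For $d=1$ an infinite constant must be subtracted from $\phi_2$. It drops out of $h_2$.

We call order $j$ *finite* if, as $L\to0$, $h_j$ converges with all derivatives on compact sets away from $\Sigma$ to a limit independent of $f$. Such limits carry a superscript $0$. We abbreviate $\ell=\log(1/L)$. The symbol $\lesssim$ denotes an inequality up to a constant independent of position and of $L\le1$.

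### 2.3. An Identity and an Estimate

Define $\Box$ on matrix fields by $\int\varphi\,\Box N=\int2\langle N,\mathcal D\varphi\rangle$. The Kähler condition says that the cofactor matrix of each $h_i$ is divergence free. Hence $2\langle h_i,\mathcal D\phi\rangle=\Box(\phi h_i)$, an identity familiar from pluripotential theory [9]. For $j\ge3$ it gives

$$S_j=\Box N_j,\qquad N_j=\tfrac12\sum_{i=1}^{j-1}\phi_{\max(i,j-i)}\,h_{\min(i,j-i)}. \tag{2.5}$$

In particular $N_3=\phi_2h_1$. This identity improves the power counting by two orders.

The area of an algebraic curve inside a ball $B_R$ is $\lesssim R^2$, and it is $\gtrsim R^2$ when the center lies on the curve [10]. A covering argument then shows that, for $t\le R$, the part of any ball $B_R$ with $\rho<t$ has volume $\lesssim R^2t^{d+2}$. Summing over dyadic shells gives

$$|\nabla^lh_1|\lesssim\rho_L^{-d-l},\qquad \int_{B_R}\rho_L^{-a}\lesssim R^{D-a},\qquad G*\rho_L^{-a}\lesssim\rho_L^{2-a}. \tag{2.6}$$

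The second bound holds for $0\le a<d+2$ and the third for $2<a<d+2$. To obtain the third, use $\rho_L(Y)\asymp\rho_L(X)$ for $|X-Y|<\rho_L(X)/2$, and apply the second bound outside this ball.

## 3. Crossed Branes

In this section $\Sigma$ consists of two or more distinct planes (complex lines) through the origin. We take $d\le3$ and set $j_*=1+6/d$, so that $j_*d=D+2$.

### 3.1. Power Counting

Scaling gives $h_{j}(X;L)=L^{-jd}h_j(X/L;1)$. Thus $N_j$ has scaling degree $2-jd$, and it first fails to be integrable at the origin when $j=j_*$. The precise statement is that all orders $j<j_*$ are finite, and that

$$|N_{j_*}|\lesssim r_L^{-D}(r/\rho)^a\qquad\text{for some }a<d+2. \tag{3.1}$$

Moreover, $N_{j_*}$ converges smoothly off the planes to a field $N^0_{j_*}$, which is homogeneous of degree $-D$.

For $d=1,2$ this is proved in appendix B. For $d=3$ it follows directly. Only products of fields from different planes contribute to $S_2$, so $S_2\lesssim r_L^{-3}\rho_L^{-3}$. This bound is locally integrable at $L=0$, and dominated convergence shows that $\phi_2$ and $h_2$ are finite. Splitting $G*S_2$ at $|Y|=r/2$ and using (2.6) gives $\phi_2\lesssim r_L^{-3}\rho_L^{-1}$. Hence (3.1) holds with $a=4$.

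The planes have codimension $d+2$, so the bound (3.1) is integrable on the unit sphere. Writing $\oint$ for the integral over that sphere, we define the Hermitian matrix

$$\mathcal A=\oint N_{j_*}^0 .$$

By scaling, the integral of $N_{j_*}$ over the unit ball is

$$\int_0^{1/L}\frac{dR}{R}\oint N_{j_*}(\,\cdot\,;1/R)=\ell\,\mathcal A+o(\ell),$$

since the inner integral tends to $\mathcal A$ by dominated convergence.

Now let $\varphi$ be a Schwartz function. By (3.1), replacing $\mathcal D\varphi(X)$ by $\mathcal D\varphi(0)$ in the unit ball costs $O(1)$, and the exterior also contributes $O(1)$. Therefore

$$\int S_{j_*}\varphi=2\ell\,\langle\mathcal A,\mathcal D\varphi(0)\rangle+o(\ell). \tag{3.2}$$

The same argument applies to the Green function at a point $X$ off the planes, because $N_{j_*}$ has uniformly bounded derivatives near $X$. It gives

$$H_{j_*}(X)=2\ell\,\langle\mathcal A,\mathcal D\Delta_zG(X)\rangle+o(\ell). \tag{3.3}$$

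On the axis $z=0$, unitary symmetry gives

$$\mathcal D\Delta_zG=\tfrac12(\Delta_z^2G)\,\mathbf 1,\qquad \Delta_z^2G>0. \tag{3.4}$$

So if $\operatorname{tr}\mathcal A\ne0$, the coefficient in (3.3) is a nonzero harmonic function, and $H_{j_*}$ diverges almost everywhere.

### 3.2. Can the Logarithm Cancel?

We now show that $(-1)^{j_*-1}\mathcal A$ is positive definite.

For $d=3$ this is immediate, since $N_3^0=\phi_2^0h_1^0$ is positive definite off the planes. For the two planes $s=0$ and $v=0$ with unit weights, we can also evaluate $\mathcal A$. Let $\rho_s,\rho_v$ be the distances to them, so that $h_1^0=\operatorname{diag}(\rho_s^{-3},\rho_v^{-3})$. Using $\rho_s^{-3}=-\frac12\Delta\rho_s^{-1}$ and integrating by parts on the sphere,

$$\mathcal A_{s\bar s}=\oint\rho_s^{-3}\phi_2^0=\tfrac12\oint\rho_s^{-4}\rho_v^{-3}=\tfrac12(4\pi)(\pi)(2\pi).$$

The last integral was evaluated on the cylinder $|x|=1$, as homogeneity permits. By symmetry, $\mathcal A=4\pi^3\,\mathbf 1$.

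For $d=1,2$ we pass to momentum space and use positivity of Fourier transforms, a device also used to prove blow-up for nonlinear evolution equations [11]. Since $\mathcal A$ does not depend on $f$, we may take $f$ to be the convolution square of a radial bump function. Then $\hat f\ge0$ everywhere, and $\hat f\ge\frac12$ for $|k|\le1$.

Write $k=(\xi,p)$ with $\xi\in\mathbb C^2$. On $e^{ikX}$ the operator $\mathcal D$ acts as $-|\xi|^2\Pi(\xi)$, where $\Pi_{m\bar n}=\bar\xi_m\xi_n/|\xi|^2$. Let $E_a$ be the space of momenta normal to the $a$-th plane. On $E_a$ the projector $\Pi$ equals the normal projector $\nu$ of that plane. We may therefore write

$$h_j=(-1)^{j-1}\int d^Dk\,e^{ikX}\,\Pi(\xi)\,\mu_j(k),\qquad S_j=(-1)^j\int d^Dk\,e^{ikX}\lambda_j(k).$$

Here $\mu_1$ is a sum, with positive coefficients, of the finite measures $\hat f(Lk)|k|^{-2}\delta_{E_a}$. With $k''=k-k'$, the recursion (2.4) reads

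$$\lambda_j(k)=\frac12\sum_{i=1}^{j-1}\int d^Dk'\,\frac{|\xi'\wedge\xi''|^2}{|\xi'|^2|\xi''|^2}\,\mu_i(k')\,\mu_{j-i}(k''),\qquad \mu_j=\frac{|\xi|^2}{|k|^2}\lambda_j . \tag{3.5}$$

Every factor is nonnegative, and by induction all these measures are finite. Discarding terms, or parts of the integration region, therefore gives lower bounds.

Let $\tau$ be the distance from $k$ to $E_1$. We claim that, for suitable constants $c_j>0$,

$$\lambda_j(k)\gtrsim(\tau/|k|)^{2j-4}\,|k|^{jd-D}\qquad\text{for }|k|\le c_j/L. \tag{3.6}$$

For $j=2$, keep $k'\in E_1$ and $k''\in E_2$. This fixes $\xi'$ and $\xi''$, both of size $\lesssim|k|$. The remaining integral of $|k'|^{-2}|k''|^{-2}$ over $|p'|\le|k|$ is $\gtrsim|k|^{d-4}$, as claimed.

For the inductive step, keep only $i=1$ and $k'\in E_1$ with $|k'|\le|k|/2$. Then $|k''|\asymp|k|$, and $k''$ is at the same distance $\tau$ from $E_1$ as $k$. Also $|\xi'\wedge\xi''|=\tau|\xi'|$. The step thus multiplies the bound by

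$$\frac{\tau^2}{|k|^2}\int_{|k'|\le|k|/2}\frac{d^{d+2}k'}{|k'|^2}\asymp\frac{\tau^2}{|k|^2}\,|k|^d,$$

which proves (3.6).

Finally, take $j=j_*\ge4$ and $|k|\le1$. In (3.5) keep only $i=2$ and the region $\tau'\ge|k'|/2$, $4\le|k'|\le c/L$, with $c$ small. Since $\xi'\wedge\xi''=\xi'\wedge\xi$, the bound (3.6) gives

$$\lambda_{j_*}(k)\gtrsim\int d^Dk'\,\frac{|\xi'\wedge\xi|^2}{|k'|^{D+2}}\gtrsim|\xi|^2\,(\ell-\text{const}). \tag{3.7}$$

The last step holds because the angular integral over an open cone is a positive definite Hermitian form in $\xi$.

Compare (3.7) with (3.2), using test functions whose Fourier transforms are nonnegative and supported in $|k|\le1$. We obtain $(-1)^{j_*-1}\langle\mathcal A,\Pi(\xi)\rangle>0$ for every $\xi\neq0$. Now $2\langle\mathcal A,\Pi\rangle=\operatorname{tr}\mathcal A(1-\Pi)$, and $1-\Pi$ runs over all rank one projectors. Hence $(-1)^{j_*-1}\mathcal A$ is positive definite. The series first diverges at orders $3$, $4$ and $7$ for $d=3$, $2$ and $1$.

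### 3.3. Independence of the Regulator

One might try to avoid the divergence by solving the equation away from the origin, allowing arbitrary multipoles there. This cannot produce a term with the required scaling.

Suppose that $-\Delta\phi=\Box N_{j_*}^0$ on $\mathbb R^D\setminus\{0\}$, with $\phi$ a distribution homogeneous of degree $2-j_*d=-D$. The polynomial $Y=|z|^2/4-|x|^2/d$ is harmonic and has $\mathcal DY=\mathbf 1$. Test the equation against $Y\chi(\log r)$, where $\chi$ has compact support and unit integral. By homogeneity, all terms containing derivatives of $\chi$ integrate to zero. What remains is $0=\operatorname{tr}\mathcal A$, which is false.

So any continuation of the series past the finite orders must introduce a new length scale.

## 4. M5-Branes on a General Curve

We now set $d=3$ and let $\Sigma$ be any algebraic curve other than a union of parallel planes. (For parallel planes $\det h_1=0$, and the series terminates.)

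### 4.1. Second Order

Let $\theta$ be the Hermitian angle between the tangent lines at $Y,Y'\in\Sigma$, so that $2\langle\nu(Y),\nu(Y')\rangle=\sin^2\theta$. From (2.3),

$$S_2(X)=\frac12\int_{\Sigma\times\Sigma}W_L(X-Y)\,W_L(X-Y')\sin^2\theta\;dA\,dA'. \tag{4.1}$$

Integrate over $z$ at fixed $x$. The two kernels combine into a convolution evaluated at $Y-Y'$.

The real Jacobian of the map $(Y,Y')\mapsto Y-Y'$ is exactly $\sin^2\theta$. By Bézout's theorem, each value has at most $(\deg\Sigma)^2$ nondegenerate preimages. Changing variables therefore gives

$$\int S_2\,d^4z\lesssim\Big(\int W_L\,d^4z\Big)^2\lesssim(|x|+L)^{-2}. \tag{4.2}$$

The function $S_2$ agrees with its thin brane value for $\rho\ge L$. By (4.2), both have integral $O(L)$ over $|x|\le L$. Hence the second order is finite, whatever the singularities of $\Sigma$.

We record one more consequence of (4.2). For each $\epsilon>0$, the points with $|X-Y|\ge\epsilon$ contribute a uniformly bounded amount to $\phi_2(X)$. Together with (2.6), this shows that $\phi_2$ and $N_3$ are uniformly bounded on $\rho\ge\epsilon$.

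### 4.2. Near a Smooth Point

Consider a small neighborhood of a smooth point on a component of unit weight. The part of $\Sigma$ outside a slightly larger neighborhood contributes $O(1)$ to $h_1$, and hence $O(\rho_L^{-3})$ to $S_2$. In the remaining part of (4.1) we have $\sin\theta\lesssim|X-Y|+|X-Y'|$. Using (2.6), we find locally

$$h_1\lesssim\rho_L^{-3},\qquad S_2\lesssim\rho_L^{-4},\qquad\phi_2\lesssim\rho_L^{-2}. \tag{4.3}$$

Next put $X=Y_0+t\,e$, with $Y_0\in\Sigma$ and $e$ a unit normal vector in $\mathbb R^7$. Let $t\to0$ and $L/t\to0$. Near $Y_0$ the curve is a graph $s=F(v)$ with $F(0)=F'(0)=0$, and its Gauss curvature at $Y_0$ is $\kappa=-2|F''(0)|^2$.

At the points $v=tu$ and $v=tu'$, we have $t^{-2}\sin^2\theta\to\frac12|\kappa||u-u'|^2$. The rescaled kernel $\frac3{2\pi}(1+|u|^2)^{-5/2}$ has total mass $1$, mean $0$ and second moment $2$. Dominated convergence in (2.3) and (4.1) thus gives the first two of the limits

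$$t^3h_1\to\nu,\qquad t^4S_2\to|\kappa|,\qquad t^2\phi_2\to\tfrac12|\kappa|. \tag{4.4}$$

For the third, rescale $G*S_2$ about $Y_0$. The rescaled source tends to $|\kappa|\rho^{-4}$, where $\rho$ is now the distance to the tangent plane. The bounds (4.3) and (2.6) give uniform integrability and control the tails. For a plane, $G*\rho^{-4}=\frac12\rho^{-2}$, which gives the stated limit.

The normal space is five dimensional, and its unit sphere has area $8\pi^2/3$. By (4.3) and (4.4), the radial integral of $N_3=\phi_2h_1$ is logarithmic, and

$$\ell^{-1}N_3\;\longrightarrow\;\frac{4\pi^2}{3}\,|\kappa|\,\nu\,\delta_\Sigma \tag{4.5}$$

as measures, away from the singular points of $\Sigma$. A component of weight $q$ contributes $q^3$ times this expression.

### 4.3. Third Order

The matrix $N_3$ is positive semidefinite. We first bound its total mass near the brane. Let $\Psi=G*(1_{\rho\le1}\operatorname{tr}h_1)$. By (2.6), $\Psi\lesssim(|x|+L)^{-1}$. The source of $\Psi$ has mass $\lesssim R^2$ in any ball of radius $R\ge1$, so $\Psi\lesssim|x|^{-3}$ for $|x|\ge2$. The symmetry of $G$ and (4.2) now give

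$$\int_{\rho\le1}\operatorname{tr}N_3=\int S_2\,\Psi\lesssim1+\int_{|x|\le2}\frac{d^3x}{(|x|+L)^3}\lesssim1+\ell. \tag{4.6}$$

Every sequence $L\to0$ therefore has a subsequence along which $\ell^{-1}N_3$ converges, against compactly supported continuous functions, to a finite positive matrix measure $M$. By section 4.1, $M$ is supported on $\Sigma$.

This measure is not zero. If some component of $\Sigma$ is curved, that follows from (4.5). Otherwise $\Sigma$ is a union of planes, two of which cross. Removing the other planes can only decrease $h_1$, $\det h_1$ and $\phi_2$. So $\operatorname{tr}M$ has mass at least $\operatorname{tr}\mathcal A>0$ at the crossing point, where $\mathcal A$ is the matrix of section 3 for that pair.

Now fix a closed ball $B$ disjoint from $\Sigma$, and use $S_3=\Box N_3$ in (2.4). Outside a thin tube around $\Sigma$, the field $N_3$ is uniformly bounded, and near $B$ so are its derivatives. The kernel $\mathcal D\Delta_zG$ falls off as $r^{-9}$, so this region contributes $O(1)$ to $H_3$ on $B$. Inside the tube we use (4.6) and the decay of the kernel. Along the subsequence we obtain, uniformly on $B$,

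$$\ell^{-1}H_3(X)\to U(X)=\int2\langle dM(Y),\mathcal D\Delta_zG(X-Y)\rangle. \tag{4.7}$$

The function $U$ is harmonic on the connected set $\mathbb R^7\setminus\Sigma$. On the axis $z=0$ we have $|X-Y|\ge|x|$. Dominated convergence and (3.4) then show that $|x|^9U$ tends to a positive multiple of $\operatorname{tr}M(\Sigma)$ as $|x|\to\infty$. So $U$ cannot vanish throughout $B$.

Since this holds for every convergent subsequence, there are constants $c_B,C_B>0$ such that, for small $L$,

$$c_B\log(1/L)\le\sup_B|H_3|\le C_B\log(1/L). \tag{4.8}$$

When $\Sigma$ is smooth, (4.5) determines $M$ completely, and no subsequence is needed. For a holomorphic curve, $2\langle\nu,\mathcal D\varphi\rangle$ is the intrinsic Laplacian $\Delta_\Sigma\varphi$. With $G=3/(16\pi^3r^5)$ and unit weight, the same argument gives

$$h_3(X)=\frac{\log(1/L)}{4\pi}\;\mathcal D\int_\Sigma|\kappa(Y)|\,\Delta_\Sigma\frac1{|X-Y|^5}\,dA(Y)+o(\ell). \tag{4.9}$$

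The coefficient is independent of the profile $f$. For the curve $sv=\alpha_0^2$, one has $|\kappa|=8|\alpha_0|^4/(|s|^2+|v|^2)^3$.

## 5. D5-Branes and D6-Branes on Smooth Curves

Call $\Sigma$ *uniformly smooth* if there is an $r_0>0$ with the following property. About each point of $\Sigma$, after a unitary rotation, the part of $\Sigma$ in the polydisc $|s|,|v|<r_0$ is a single graph $s=F(v)$ over $|v|<r_0$.

This holds for $sv=\alpha_0^2\ne0$. More generally, it holds for any smooth algebraic curve meeting the line at infinity transversally, since its ends approach distinct nonparallel planes. By Cauchy's estimates, the derivatives of $F$ are uniformly bounded on smaller discs. We use these smaller graphs as charts, and choose $\rho_0$ so that they cover the tube $\rho\le2\rho_0$.

Let $d\le2$. Appendix A defines the *order* of a singularity along the brane and a class of *admissible* matrices. It shows that $h_1$ is admissible, and that the class is preserved by the local part of the recursion (2.4). We prove by induction that every $h_j$ is admissible, uniformly in $L$ and in the chart, and that

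$$|\nabla^lh_j|\lesssim\rho^{-1-l}\qquad\text{for }\rho\ge\rho_0. \tag{5.1}$$

For $j=1$, this bound follows from (2.6).

Assume the claim below order $j$. Then $S_j$ has order $2+\epsilon$ in each chart, for every $\epsilon>0$. Outside the tube, $|\nabla^lS_j|\lesssim\rho^{-2-l}$. In particular,

$$|S_j|\lesssim\rho^{-5/2}+\rho^{-2},\qquad\int_{B_R}|S_j|\lesssim R^{D-2}\quad\text{for }R\gtrsim\rho_0, \tag{5.2}$$

where we used (2.6) and $5/2<d+2$.

Split $S_j$ with a smooth cutoff at distance $R_0\gtrsim\rho_0$ from $X$. By (5.2), the outer part contributes to $\nabla^lh_j(X)$ at most the dyadic sum

$$\sum_{R\ge R_0}R^{-D-l}R^{D-2}\lesssim R_0^{-2-l}.$$

For $X$ in the tube, take $R_0$ to be a fixed fraction of the chart size. The outer part is then uniformly smooth, and the inner part gives an admissible matrix by appendix A. For $X$ outside the tube, take $R_0=\rho/2$. In the inner part move all derivatives onto the source, which gives $O(\rho^{-2-l})$. This closes the induction.

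Finally, suppose that the orders below $j$ are finite. Then $S_j$ converges smoothly off $\Sigma$, and it is dominated by the $L$-independent bound (5.2). Dominated convergence gives $h_j\to\mathcal DG*S_j^0$ with all derivatives off $\Sigma$, and this limit is independent of $f$. Every order is therefore finite.

## 6. Discussion

We have located the first divergence of the weak field expansion for both families of sources studied in [5], in all the cases left open there. For a smooth neck, it occurs at order $\lceil d/(d-2)\rceil$ when $d\ge3$, and never when $d\le2$. For crossed planes, it occurs at order $1+\lfloor6/d\rfloor$ for $1\le d\le6$. The exponent $d/(d-2)$ equals $3/2$, $2$ and $3$ for M2-, D3- and M5-branes. These are also the powers of the number of branes in the near-extremal entropy [12], though we have not derived a connection.

Our results concern the perturbation series. They neither prove nor disprove the existence of exact solutions. The field theory arguments of [7] suggest that localized solutions exist for $d\le3$. If so, a divergent term in this series is not by itself a sign of delocalization.

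The divergences (3.2) and (4.5) are supported on the source, like the classical logarithms that renormalize brane couplings [13]. It is natural to expect that nonlinear effects cut them off in an exact solution. For M5-branes this would leave a term proportional to $Q^3\log Q$, with the spatial profile (4.9). This is a conjecture. Section 3.3 does show that, for crossed branes, the finite orders cannot be continued as a pure power series, even if multipoles are added at the intersection in the spirit of [8].

Two questions remain within perturbation theory. For $d\le2$, we have not treated singular curves other than crossed planes, or smooth curves that fail to be uniformly smooth. We have also not determined whether the series of section 5 can be summed.

## Appendix A. Estimates Near the Brane

Let $d\le2$, and consider a bounded chart in which $\Sigma$ is the graph $s=F(v)$ over a disc. Introduce the coordinates

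$$w=v,\qquad\zeta=s-F(v),\qquad y=(\zeta,x),$$

so that $|y|\asymp\rho$. The change $(s,v)\to(\zeta,w)$ is holomorphic with unit Jacobian. Hence $\mathcal D$ and $\langle\cdot,\cdot\rangle$ keep their form.

We say that a function $u$ has *order* $a$ if

$$|\partial_w^\alpha\partial_y^\beta u|\lesssim(|y|+L)^{-a-|\beta|} \tag{A.1}$$

for all real multi-indices $\alpha,\beta$. This is a regulated version of the standard notion of a conormal singularity [14]. A Hermitian matrix is *admissible* if its $\zeta\bar\zeta$, $\zeta\bar w$ and $w\bar w$ components have orders $2+\epsilon$, $1+\epsilon$ and $\epsilon$, for every $\epsilon>0$.

Two facts are immediate, with "order $2+\epsilon$" and "order $\epsilon$" understood for every $\epsilon>0$. If $h$ and $h'$ are admissible, then $\langle h,h'\rangle$ has order $2+\epsilon$, because each product contains exactly two normal indices. If $\phi$ has order $\epsilon$, then $\mathcal D\phi$ is admissible.

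To close the recursion we need a third fact: *if $u$ is supported in the chart and has order $a$, with $2<a<d+2$, then $G*u$ has order $a-2$.* To prove it, write

$$(G*u)(w,y)=\int d^2t\,d^{d+2}y'\;\mathcal G(w;t,y-y')\,u(w-t,y'),$$

where, for $\eta=(\eta_\zeta,\eta_x)$,

$$\mathcal G(w;t,\eta)=G\big(\eta_\zeta+F(w)-F(w-t),\,t,\,\eta_x\big).$$

The argument of $G$ has length comparable to $|t|+|\eta|$. Every $w$-derivative of $F(w)-F(w-t)$ is $O(|t|)$. Therefore

$$|\partial_w^\alpha\partial_\eta^\beta\mathcal G|\lesssim(|t|+|\eta|)^{-d-2-|\beta|},$$

and the $t$-integral of this bound is $\lesssim|\eta|^{-d-|\beta|}$. Derivatives in $w$ thus cost nothing, whether they act on $\mathcal G$ or on $u$.

For the normal derivatives at a point $y_0$, put $R=|y_0|+L$. Split $u$ with a cutoff equal to one for $|y'-y_0|\le R/4$ and zero for $|y'-y_0|\ge R/2$. In the inner piece let the derivatives act on the source, and in the outer piece let them act on the kernel. The two contributions are bounded by

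$$R^{-a-|\beta|}\int_{|\eta|\le R}\frac{d^{d+2}\eta}{|\eta|^d}\qquad\text{and}\qquad\int_{|y'-y_0|\ge R/4}\frac{d^{d+2}y'}{|y'-y_0|^{d+|\beta|}\,(|y'|+L)^a}.$$

Both are $\lesssim R^{2-a-|\beta|}$. In the second, $a<d+2$ controls the region $|y'|\le2R$ and $a>2$ controls the rest. This proves the claim.

It remains to check that $h_1$ is admissible. The distant part of $\Sigma$ gives a uniformly smooth contribution. On the local part, take $P=s-F(v)$, so that $\nu\,dA=dP\otimes\overline{dP}\,d^2v$. At the source point $w-t$,

$$dP=d\zeta+[F'(w)-F'(w-t)]\,dw.$$

A component of $h_1$ with $l$ tangential indices therefore carries a factor $O(|t|^l)$, and $w$-derivatives preserve this bound. Its derivatives are bounded by

$$\int_{|t|\lesssim1}\frac{|t|^l\,d^2t}{(|t|+|y|+L)^{d+2+|\beta|}}\lesssim(|y|+L)^{l-2-\epsilon-|\beta|},$$

where we used $d\le2$ and $l\le2$. These are the required orders.

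## Appendix B. Crossed Branes with $d\le2$

Here we prove the statements of section 3.1 for $d=1,2$. Cover space by the ball $r\le2L$ and by dyadic shells $r\asymp R\ge L$, assigning $R=L$ to the ball. Rescale each region to unit size, so that the thickness becomes $L/R$. On a shell the planes are disjoint, and they are covered by charts with $F=0$.

We claim that, for $j<j_*$ and uniformly in $R$, the rescaled field $R^{jd}h_j$ is admissible near the planes. If $jd>2$, we claim also that $R^{jd-2}\phi_j$ has order $\epsilon$ there. Away from the planes, and on the central ball, both fields are claimed to have uniformly bounded derivatives. For $h_1$ this follows from appendix A and (2.6).

Assume the claim below order $j$, where $j\le j_*$. Then $R^{jd}S_j$ has order $2+\epsilon$. If $jd\ge D$, every potential $\phi_i$ in (2.5) has $id>2$: for $d=1$ we have $j\ge5$ and $i\ge3$, and for $d=2$ we have $j\ge3$ and $i\ge2$. Using $r_L/\rho_L\le r/\rho$, we obtain

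$$|S_j|\lesssim r_L^{-jd}(r/\rho)^{2+\epsilon},\qquad |N_j|\lesssim r_L^{2-jd}(r/\rho)^{2+\epsilon}, \tag{B.1}$$

the second bound holding when $jd\ge D$. For $\epsilon<1$ the angular factor is integrable. At $j=j_*$ the second bound is (3.1).

Now let $j<j_*$, and take $X$ in the shell of radius $R$. Split $S_j$ smoothly into three pieces.

The piece on the neighboring shells is handled by appendix A after rescaling.

The outer piece contributes to $\nabla^l\phi_j$ at most

$$\sum_{R'>R}R'^{\,2-D-l}\,R'^{\,D-jd}\lesssim R^{2-jd-l}.$$

The sum converges unless $d=1$, $j=2$ and $l=0$. That case is the irrelevant constant in $\phi_2$.

The inner piece is supported in $r\le R/4$. If $jd<D$, it contributes at most

$$R^{2-D-l}\int_{r\le R}|S_j|\lesssim R^{2-jd-l}.$$

If $jd\ge D$, write $S_j=\Box N_j$ and move the two derivatives onto the Green function and the cutoff. The contribution is then at most

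$$R^{-D-l}\int_{r\le R}|N_j|\lesssim R^{2-jd-l},$$

where the last step uses $jd<D+2$. This closes the induction.

The bounds (B.1) only increase when $r_L$ is replaced by $r$. Every integral just used is therefore dominated by a convergent one that does not depend on $L$. By induction and dominated convergence, each $h_j$ with $j<j_*$, and each such $\phi_j$ with $jd>2$, converges smoothly off the planes to a limit independent of $f$. The limits are homogeneous by scaling. By (2.5), the same is true of $N_{j_*}$.
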